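\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\PP}{\textup{\textsf{P}}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\SP}{\textup{\textsf{\#P}}}
\newcommand{\SigmaP}{\Sigma^{\mathsf P}}
\newcommand{\PiP}{\Pi^{\mathsf P}}

\title{Short Presburger arithmetic is hard with six inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Pak proved that Presburger sentences with $m+2$ alternating
quantifiers and a bounded number of variables and inequalities are complete
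for the $m$-th level of the polynomial hierarchy. We give a simpler proof.
The reduction starts directly from quantified Boolean formulas and rests on
one explicit three-term recurrence, read modulo a square. It uses $6$
inequalities in $m+4$ variables, in place of $10m$ inequalities in $4m+1$
variables. The same argument shows that integer programming with three
alternating quantifiers is $\NP$-complete for $5$ inequalities in $5$
variables, which answers a question of Nguyen and Pak.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the results}
A \emph{short Presburger sentence} has the form
\[
Q_1\x_1\;\;Q_2\x_2\;\dots\;Q_r\x_r\;:\;\Phi(\x_1,\dots,\x_r).
\]
Here $Q_1,\dots,Q_r\in\{\forall,\exists\}$ alternate, each block $\x_i$ ranges
over $\zz^{n_i}$, and $\Phi$ is a Boolean combination of at most $s$ linear
inequalities. The numbers $r$, $n_1,\dots,n_r$ and $s$ are constants, so only
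the integer coefficients of the inequalities can grow.

The main theorem of Nguyen and Pak~\cite[Thm.~1.5]{NP} determines the
complexity of these sentences for $r=m+2\ge3$. They are
$\SigmaP_m$-complete if $Q_1=\exists$ and $\PiP_m$-complete if $Q_1=\forall$,
already for
\[
(\ast)\qquad s=10m,\qquad n_1=1,\qquad n_2=n_{m+2}=2,\qquad
n_3=\dots=n_{m+1}=4.
\]
We give a short proof of this theorem, which also lowers the parameters. In
particular, the number of inequalities no longer depends on~$m$.

\subsection{Precise statements}

\begin{theo}[Main result]\label{th:main}
Fix $m\ge1$ and alternating quantifiers $Q_1,\dots,Q_{m+2}$. Consider the
sentences
\[
Q_1z_1\;\dots\;Q_mz_m\;\;Q_{m+1}\y\;\;Q_{m+2}\x\;:\;\Phi(z_1,\dots,z_m,\y,\x)
\]
with $z_1,\dots,z_m\in\zz$, with $\y,\x\in\zz^2$, and with at most $6$
inequalities in~$\Phi$. Their decision problem is $\SigmaP_m$-complete if
$Q_1=\exists$, and $\PiP_m$-complete if $Q_1=\forall$. The same holds when the
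dimensions of the blocks and the number of inequalities are replaced by any
larger constants, for example by those in~$(\ast)$.
\end{theo}

A small change in the last step of the construction removes all disjunctions.

\begin{theo}\label{th:GIP}
Given bounded intervals $I,J\subset\zz$ and a system
$A\x+By+Cz\le\overline b$ of $5$ inequalities in $z,y\in\zz$ and $\x\in\zz^3$,
it is $\NP$-complete to decide
\[
\textup{(GIP)}\qquad
\exists z\in I\;\;\forall y\in J\;\;\exists\x\;:\;A\x+By+Cz\le\overline b.
\]
Counting the integers $z\in I$ that witness this sentence is $\SP$-complete.
\end{theo}

The corresponding results in~\cite[Thms.~1.2, 1.3]{NP} have $24$ inequalities
in $9$ variables, or $8400$ inequalities in $6$ variables. Whether fewer than
$6$ variables suffice is asked in~\cite[\S11.4]{NP}.

Both theorems come from the \emph{records} of a fraction $p/q$, the positions
$y$ at which the sequence $py\bmod q$ reaches a new minimum. Every recurrence
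$a_{i+1}=c_ia_i-a_{i-1}$ with $1=a_0<a_1$ and $c_i\ge2$ lists the records of
some fraction. Given integers $0=w_0,w_1,w_2,\dots$ and a modulus~$K$, we take
$a_1=1+Kw_1$ and
\[
c_i\;=\;2+K\cdot\bigl((w_{i-1}-2w_i+w_{i+1})\bmod K\bigr).
\]
Then $a_i\equiv1+Kw_i\pmod{K^2}$, so the records store the residues of
the~$w_i$. Where the $w_i$ run through an arithmetic progression we have
$c_i=2$, and the $a_i$ grow only linearly. A fraction of polynomial length can
therefore store a union of residue classes, such as the set of integers that
encode the falsifying assignments of a $3$-CNF formula.

\subsection{Historical overview}
Short sentences with one or two blocks can be decided in polynomial time. This
follows from work of Lenstra~\cite{Len}, Kannan~\cite{Kan} (see
also~\cite{ES}), and Barvinok and Woods~\cite{BW}. With an unbounded number of
inequalities, hardness in fixed dimension is due to Gr\"adel~\cite{Gra} and
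Sch\"oning~\cite{Sch}. Woods~\cite{Woo} conjectured that all short sentences
can be decided in polynomial time, and the theorem of Nguyen and Pak refutes
this unless $\PP=\NP$. Their proof is the only earlier one that we know.

We keep the central idea of that proof, which is to store arithmetic
progressions in the residues of the one-sided best approximations to a single
fraction. We also keep its four inequalities saying that a better
approximation exists. See~\cite[\S4]{NP}, and the account
in~\cite[\S2]{BGNW}. Encoding truth values modulo small primes goes back to
Stockmeyer and Meyer~\cite{SM}, and merging several encoded blocks by a linear
combination is taken from~\cite[\S9.2]{NP}. Lemma~\ref{lem:records} is
classical.

The proof here is simpler in three places.

\smallskip
(1) In~\cite[\S4.1]{NP}, the fraction is built by a four-step loop that
maintains seven conditions. The loop solves linear congruences to an auxiliary
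modulus, chosen coprime to the endpoints of all the progressions. The formula
for $c_i$ above replaces all of this, and it is valid for every modulus~$K$.

\smallskip
(2) Since $K$ is arbitrary, we can define a periodic set on all of~$\zz$, and
we let every integer encode a truth assignment. No quantifier then needs a
restricted range, and one fraction serves for all $m$ blocks.
In~\cite[\S\S7, 9]{NP} the ranges are restricted. This takes the intermediate
problem \textsc{$m$-AP-COVER}, $m$ copies of the construction, and a merging of
their quantifiers.

\smallskip
(3) A sign check in a lattice basis replaces the plane geometry
of~\cite[\S\S3, 4.2]{NP}, with its convex chains, reflection argument and
exceptional case.

\smallskip
The membership half of the theorem is not new. We derive it in
\S\ref{ss:member} from the same two standard facts that Nguyen and Pak use. No
result of~\cite{NP} is used in our proofs.

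\section{Notations}

\noindent
All variables range over $\zz$, and vectors are written in bold, as in
$\x=(x_1,x_2)$.

\noindent
The interval $[a,b]$ consists of the integers $x$ with $a\le x\le b$.

\noindent
The remainder $a\bmod q$ is taken in $[0,q-1]$.

\noindent
A strict inequality $a<b$ stands for $a\le b-1$.

\noindent
Numbers are given in binary. Reductions between decision problems are
polynomial time many-one reductions.

\section{Basic properties of records}

Given integers $p$ and $q\ge1$, put $\rho(x)=px\bmod q$. Equivalently,
\begin{equation}\label{eq:rho}
\rho(x)\ \text{ is the least nonnegative value of }\ px-qx'\
\text{ over }\ x'\in\zz.
\end{equation}
An integer $y$ is a \emph{record} of $p/q$ if $y\ge2$ and $\rho(y)<\rho(x)$ for
all $0<x<y$.

The next lemma is the classical description of one-sided best approximations,
in the form given by Hirzebruch--Jung continued fractions (cf.~\cite{HT,Pop}).
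We include the usual argument.

\begin{lem}\label{lem:records}
Let $n\ge1$, and let $a_1,c_1,\dots,c_{n-1}\ge2$ be integers. Define vectors
$\bv_i=(a_i,b_i)$ by
\begin{equation}\label{eq:rec}
\bv_0=(1,0),\qquad \bv_1=(a_1,1),\qquad
\bv_{i+1}=c_i\bv_i-\bv_{i-1}\quad(0<i<n),
\end{equation}
and let $(q,p)=\bv_n$. Then $a_1<\dots<a_n=q$, and these numbers are exactly the
records of $p/q$.
\end{lem}

\begin{proof}
The recurrence preserves $\det(\bv_i,\bv_{i+1})$, so all these determinants
equal~$1$. Put $g(\x)=\det(\x,\bv_n)=px_1-qx_2$ and $g_i=g(\bv_i)$. Then $g_n=0$
and $g_{n-1}=1$. The sequences $(a_i)$ and $(g_i)$ both satisfy
$t_{i-1}+t_{i+1}=c_it_i$. Since $c_i\ge2$, the inequalities $0\le t_{i-1}<t_i$
imply $t_i<t_{i+1}$, and likewise with the indices reversed. Hence
\[
1=a_0<a_1<\dots<a_n\qquad\text{and}\qquad g_0>g_1>\dots>g_n=0.
\]
In particular, $\rho(a_i)\le g_i$ by~\eqref{eq:rho}. We claim that for
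$0\le i<n$,
\begin{equation}\label{eq:claim}
0<x<a_{i+1}\quad\Longrightarrow\quad\rho(x)\ge g_i.
\end{equation}
Choose $\x=(x,x')$ with $g(\x)=\rho(x)$. Since $\bv_i,\bv_{i+1}$ form a basis
of~$\zz^2$, we can write $\x=\lambda\bv_i+\mu(\bv_{i+1}-\bv_i)$ with
$\lambda,\mu\in\zz$. Then
\[
x=\lambda a_i+\mu(a_{i+1}-a_i),\qquad
\rho(x)=\lambda g_i-\mu(g_i-g_{i+1}).
\]
If $\mu\ge1$, then $\rho(x)\ge0$ forces $\lambda\ge1$, so $x\ge a_{i+1}$, a
contradiction. Thus $\mu\le0$. Now $x>0$ forces $\lambda\ge1$, so
$\rho(x)\ge g_i$. This proves~\eqref{eq:claim}.

Each $a_{i+1}$ is a record, by~\eqref{eq:claim} and
$\rho(a_{i+1})\le g_{i+1}<g_i$. For any other $y\ge2$, take the largest $i$ with
$a_i<y$. Then $\rho(y)\ge g_i$, by~\eqref{eq:claim} if $i<n$ and trivially if
$i=n$. So $\rho(y)\ge\rho(a_i)$, and $y$ is not a record.
\end{proof}

\section{From residue classes to short Presburger formulas}

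In this section we are given an integer $K\ge2$ and a union of residue classes
\begin{equation}\label{eq:Delta}
\Delta\;=\;(r_1+e_1\zz)\,\cup\,\dots\,\cup\,(r_k+e_k\zz),
\end{equation}
where $1\le r_j\le e_j$ and each $e_j$ divides~$K$. Thus $\Delta+K=\Delta$.

\subsection{Storing residue classes in records}

\begin{lem}\label{lem:store}
From $K$ and the pairs $(r_j,e_j)$, one can compute in polynomial time a
fraction $p/q$ such that for every $z\in\zz$,
\[
z\in\Delta\quad\Longleftrightarrow\quad
\text{some record of $p/q$ is congruent to $1+Kz$ modulo $K^2$.}
\]
\end{lem}

\begin{proof}
If $k=0$, take $0/1$, which has no records. Otherwise, call the increasing
sequence of elements of $(r_j+e_j\zz)\cap[1,K]$ the $j$-th \emph{run}. Let
$w_1,\dots,w_n$ be the concatenation of the $k$ runs, and put $w_0=0$. Apply
Lemma~\ref{lem:records} with
\[
a_1=1+Kw_1,\qquad c_i=2+Kd_i,\qquad d_i=(w_{i-1}-2w_i+w_{i+1})\bmod K.
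\]
We claim that $a_i\equiv1+Kw_i\pmod{K^2}$. This holds for $i=0,1$, and by
induction
\begin{align*}
a_{i+1}\;&\equiv\;(2+Kd_i)(1+Kw_i)-(1+Kw_{i-1})\\
&\equiv\;1+K(d_i+2w_i-w_{i-1})\;\equiv\;1+Kw_{i+1}\pmod{K^2}.
\end{align*}
So one of the records $a_1,\dots,a_n$ is congruent to $1+Kz$ modulo $K^2$ if and
only if one of $w_1,\dots,w_n$ is congruent to $z$ modulo~$K$. The latter means
that $z\in\Delta$.

It remains to compute $(q,p)=\bv_n$ without writing down the $w_i$, since $n$
may be exponentially large. Step $i$ of~\eqref{eq:rec} takes the pair
$(\bv_{i-1},\bv_i)$ to $(\bv_i,\bv_{i+1})$ by the matrix
$\left(\begin{smallmatrix}0&1\\-1&c_i\end{smallmatrix}\right)$. A run is an
arithmetic progression, so $c_i=2$ unless $i$ is the first or last position of
a run. The $h\le K$ interior positions of a run together contribute
\[
\begin{pmatrix}0&1\\-1&2\end{pmatrix}^{h}\;=\;
\begin{pmatrix}1-h&h\\-h&1+h\end{pmatrix}.
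\]
Thus $\bv_n$ is obtained from $(\bv_0,\bv_1)$ by a product of at most $3k$
matrices, with entries at most $K^2$ in absolute value. These matrices are
found from the lengths of the runs and from their first two and last two
terms. Their product has entries of $O(k\log K)$ bits and is computed in
polynomial time.
\end{proof}

\begin{eg}
Let $K=6$ and $\Delta=(3+3\zz)\cup(1+6\zz)$. Then $(w_1,w_2,w_3)=(3,6,1)$ and
$(c_1,c_2)=(2,26)$, which gives $p/q=51/943$. The records are $19$, $37$ and
$943$. Modulo $36$, they are congruent to $1+6\cdot3$, $1+6\cdot6$ and
$1+6\cdot1$.
\end{eg}

\subsection{The six inequalities}
Take $p/q$ from Lemma~\ref{lem:store}. For $z\in\zz$ and $\y,\x\in\zz^2$, we use
the abbreviations
\[
Y=1+Kz+K^2y_1,\qquad G=pY-qy_2.
\]
These are affine functions of $z$ and~$\y$. Let $\Theta(z,\y,\x)$ be the
expression
\begin{equation}\label{eq:Theta}
Y\le1\quad\lor\quad G<0\quad\lor\quad
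\bigl(\,0<x_1<Y\;\;\land\;\;0\le px_1-qx_2\le G\,\bigr).
\end{equation}
It consists of six linear inequalities.

\begin{lem}\label{lem:formula}
For every $z\in\zz$, we have $z\notin\Delta$ if and only if
$\forall\y\;\exists\x\;\Theta(z,\y,\x)$.
\end{lem}

\begin{proof}
Fix $y_1$, and hence~$Y$. We show that $\forall y_2\,\exists\x\;\Theta$ holds
exactly when $Y$ is not a record. For $Y\le1$ both statements are true, so let
$Y\ge2$. By~\eqref{eq:rho}, the last clause of~\eqref{eq:Theta} has a solution
$\x$ if and only if $G\ge\min_{0<x<Y}\rho(x)$. Also by~\eqref{eq:rho}, the least
nonnegative value of $G$ as $y_2$ varies is $\rho(Y)$. So
$\forall y_2\,\exists\x\;\Theta$ says that $\rho(Y)\ge\min_{0<x<Y}\rho(x)$, that
is, that $Y$ is not a record.

As $y_1$ varies, $Y$ runs through all integers congruent to $1+Kz$
modulo~$K^2$. The result now follows from Lemma~\ref{lem:store}.
\end{proof}

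\section{Proof of Theorem~\ref{th:main}}

\subsection{Hardness}\label{ss:hard}
Suppose first that $Q_m=\exists$. We reduce from the quantified Boolean sentence
\begin{equation}\label{eq:QBF}
Q_1U_1\;\dots\;Q_mU_m\;:\;\Psi,
\end{equation}
where $U_1,\dots,U_m$ are disjoint nonempty sets of Boolean variables and $\Psi$
is a $3$-CNF formula in them. By Stockmeyer~\cite{Sto} and Wrathall~\cite{Wra},
deciding~\eqref{eq:QBF} is $\SigmaP_m$-complete for odd~$m$, when $Q_1=\exists$,
and $\PiP_m$-complete for even~$m$, when $Q_1=\forall$.

Let there be $\ell$ variables in all. Label them by the first $\ell$ primes,
which are $O(\ell^2)$ by Chebyshev's bound. Write $\pi_u$ for the label of~$u$,
and let $K=\prod_u\pi_u$. Every integer $z$ defines an assignment $\sigma(z)$ by
the rule
\[
u\ \text{ is true in }\ \sigma(z)\quad\Longleftrightarrow\quad\pi_u\mid z.
\]
Let $\Delta$ be the set of all $z$ such that $\sigma(z)$ falsifies~$\Psi$. The
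value of a clause under $\sigma(z)$ depends only on $z$ modulo the product $e$
of the labels of its distinct variables. Here $e\mid K$ and $e=O(\ell^6)$. By
trying all $e$ residues for each clause, we write $\Delta$ in the
form~\eqref{eq:Delta} in polynomial time. Let $\Theta$ be the resulting
expression~\eqref{eq:Theta}.

Put $\tau_j=\prod_{u\notin U_j}\pi_u$ and $z=\tau_1z_1+\dots+\tau_mz_m$. For
$u\in U_j$, the prime $\pi_u$ divides every $\tau_i$ except~$\tau_j$, so
$\pi_u\mid z$ if and only if $\pi_u\mid z_j$. The restriction of $\sigma(z)$ to
$U_j$ therefore depends on $z_j$ alone. Every assignment to $U_j$ occurs in this
way: take for $z_j$ the product of the labels of its true variables.
Hence~\eqref{eq:QBF} is equivalent to
\[
Q_1z_1\;\dots\;Q_mz_m\;:\;\tau_1z_1+\dots+\tau_mz_m\notin\Delta.
\]
By Lemma~\ref{lem:formula}, this is equivalent to
\begin{equation}\label{eq:final}
Q_1z_1\;\dots\;Q_mz_m\;\;\forall\y\;\;\exists\x\;:\;
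\Theta(\tau_1z_1+\dots+\tau_mz_m,\,\y,\,\x).
\end{equation}
This sentence has the required form and is computed in polynomial time.

The case $Q_m=\forall$ follows by negating~\eqref{eq:QBF} and~\eqref{eq:final}.
Negation reverses every quantifier, exchanges $\SigmaP_m$ with $\PiP_m$, and
keeps the number of inequalities. For blocks of larger dimension, add unused
variables.

\subsection{Membership}\label{ss:member}
We follow the standard argument (cf.~\cite[\S3]{NP0}), which uses two published
results. The first is a consequence of Oppen's bounds for quantifier
elimination~\cite{Opp}. It is the case of sentences in~\cite[Lemma~3.3]{BGNW},
with the coefficients taken as parameters.

\begin{theo}\label{th:bound}
Fix a prenex Presburger sentence in variables $x_1,\dots,x_N\in\zz$, leaving the
vector $\ba$ of its coefficients and constant terms unspecified. There are
integer polynomials $\nu_1,\dots,\nu_N$ such that, for every integer
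vector~$\ba$, restricting each quantifier to $|x_i|\le\nu_i(\ba)$ does not change
the truth value.
\end{theo}

The second combines Theorem~1.7, Corollary~3.7 and Theorem~2.6 of~\cite{BW}.

\begin{theo}[Barvinok and Woods]\label{th:BW}
Fix $d$ and $t$. Given rational polytopes $P_1,\dots,P_t\subset\rr^d$ and a
coordinate projection~$T$, the cardinality of
$\bigcup_jT(P_j\cap\zz^d)$ can be computed in polynomial time.
\end{theo}

Take a short sentence with $m+2$ blocks, where now $m\ge0$, and with at most $s$
inequalities. There are finitely many Boolean functions of $s$ arguments, so
Theorem~\ref{th:bound} restricts the blocks to boxes that are computable in
polynomial time. Substitute any values from these boxes for the first $m$
blocks. What remains, or its negation, has the form
\[
\forall\y\in B\;\;\exists\x\in B'\;:\;\Phi'(\y,\x)
\]
for boxes $B$ and~$B'$. The disjunctive normal form of $\Phi'$ presents its
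solutions in $B\times B'$ as the integer points of at most $2^s$ polytopes. The
displayed sentence is true if and only if these points project onto $|B|$
distinct values of~$\y$, and Theorem~\ref{th:BW} tests this in polynomial time.

We are left with $m$ alternating quantifiers over strings of polynomial length,
followed by a polynomial time predicate. So the problem lies in $\SigmaP_m$ if
$Q_1=\exists$, and in $\PiP_m$ if $Q_1=\forall$. For $m=0$ it lies in~$\PP$. This
completes the proof of Theorem~\ref{th:main}.\qed

\section{Proof of Theorem~\ref{th:GIP}}

For a given $z\in I$, the rest of (GIP) is a short sentence with two blocks. By
\S\ref{ss:member}, the two problems lie in $\NP$ and $\SP$, respectively.

For hardness, take a $3$-CNF formula $\Psi$ and construct $K$ and $\Delta$ as in
\S\ref{ss:hard}. Enlarge $\Delta$ by the classes $r+\pi_u\zz$, for all variables
$u$ and all $2\le r<\pi_u$. By the Chinese Remainder Theorem, $\sigma$ is now a
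bijection from $[1,K]\setminus\Delta$ onto the satisfying assignments of~$\Psi$.

Take $p/q$ from Lemma~\ref{lem:store} for the enlarged~$\Delta$, and abbreviate
$Y=1+Kz+K^2y$. Consider the five inequalities
\begin{equation}\label{eq:five}
0<x_1<Y,\qquad 0\;\le\;px_1-qx_2\;\le\;pY-qx_3\;<\;q.
\end{equation}
The second chain forces its two middle terms to equal $\rho(x_1)$ and $\rho(Y)$.
So for $Y\ge2$, the system has a solution $\x\in\zz^3$ if and only if $Y$ is not a
record.

Let $z\in I=[1,K]$ and $J=[0,q]$. Then $Y\ge2$ exactly when $y\ge0$, and $Y>q$
when $y>q$. All records lie in $[2,q]$, so Lemma~\ref{lem:store} gives
\[
z\notin\Delta\quad\Longleftrightarrow\quad
\forall y\in J\;\;\exists\x\in\zz^3\;:\;\eqref{eq:five}.
\]
This is a parsimonious reduction from \textsc{3SAT}, whose counting version is
$\SP$-complete~\cite{Val}.\qed

\begin{rem}
Theorems~1.1--1.3 of~\cite{NP} follow as well, with their counting parts. For the
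first, add $1\le z\le K$ to the expression~\eqref{eq:Theta} for the
enlarged~$\Delta$, which gives $8$ inequalities in $5$ variables. In the other
two, the universal block ranges over a triangle. For these, add an unused
variable $y'$ to~\eqref{eq:five} and take the triangle $y,y'\ge0$, $y+y'\le q$.
\end{rem}

\section{Final remarks and open problems}

\subsection{}
One might try to arrange $a_i\equiv w_i\pmod K$ in Lemma~\ref{lem:store}. This
is impossible in general. Consecutive records are coprime, since
$\det(\bv_i,\bv_{i+1})=1$, whereas consecutive terms of a run may share a prime
factor of~$K$. The map $w\mapsto1+Kw$ removes the obstruction. It is the familiar
embedding of the additive group $\zz/K\zz$ into the units modulo~$K^2$, and being
affine, it preserves arithmetic progressions.

\subsection{}
Theorem~\ref{th:main} with $m=1$ and Theorem~\ref{th:GIP} give hardness for blocks
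of dimensions $(1,2,2)$ and $(1,1,3)$. The case $(1,1,2)$, raised
in~\cite[\S11.4]{NP}, is not settled by our argument. Comparing $\rho(x_1)$ with
$\rho(Y)$ takes a quotient for each of the two remainders, and the two theorems
differ in whether the quotient for $\rho(Y)$ is quantified universally or
existentially. We also do not know the least number of inequalities for which
either theorem holds.

\end{document}
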